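\documentclass[english]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A Short Proof of Exact Model Reduction\\ by Slow-Fast Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Haller and Ponsioen that reduces a nonlinear mechanical system exactly to its soft degrees of freedom. The original proof invokes Fenichel's theorems on invariant manifolds and foliations. Ours solves one explicit equation by the contraction principle. The unknown assigns to each point of the slow manifold its preimage under a time-$T$ map, and the fixed point is as smooth as the mechanical system from the outset. Taylor's formula then gives the reduced model, and Gronwall's inequality gives synchronization at the asserted rate. We also correct one coefficient and one remainder in the original statement, and show on examples that both corrections are needed.
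\end{abstract}

\section{Introduction}

A stiff, damped degree of freedom is expected to forget its initial condition quickly and to follow the soft degrees of freedom from then on. Eliminating it, however, is legitimate only if the remaining equations describe true motions of the full system. Haller and Ponsioen \cite{HP} made this precise through two requirements:
\begin{description}
\item[(R1)] The reduced model lives on an invariant manifold that attracts nearby motions, survives small perturbations, and expresses the eliminated positions and velocities as smooth functions of the retained ones.
\item[(R2)] Each nearby motion converges to an individual model trajectory, at a rate exceeding the rates within the manifold.
\end{description}
The main theorem of \cite{HP} states that their Slow-Fast Decomposition (SFD) meets both requirements under three explicit assumptions. Its proof rescales the equations and then quotes the persistence and foliation theorems of Fenichel \cite{Fen79}. The analytic difficulty lies in those theorems, so a simpler proof has to replace them.

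The known proofs of such theorems proceed in stages. The graph transform (Fenichel \cite{Fen71}, Hirsch et al.\ \cite{HPS}, Nipp and Stoffer \cite{NS}) requires inverting a nonlinear map to see that the image of a graph is a graph. It produces a Lipschitz manifold, whose first derivative, higher derivatives and stable fibers are then constructed in turn. Chaperon \cite{Cha} gives a synthetic treatment by generating maps. Berger and Bounemoura \cite{BB} shorten the argument with Schauder's theorem, followed by tangent cones for the first derivative and an induction over Grassmann bundles for the others. The Lyapunov--Perron method (Henry \cite{Hen}, Sakamoto \cite{Sak}, Doorakkers et al.\ \cite{DAB}) rests instead on exponential estimates for linear equations with slowly varying coefficients, and again treats existence, smoothness and asymptotic phase separately.

Two earlier ideas are closest to ours. Lanford \cite{Lan} and Henry \cite{Hen} contract in the uniform norm on a set of functions whose derivatives are bounded and Lipschitz or H\"older continuous. Van den Berg et al.\ \cite{BHR} solve for a center manifold and its dynamics simultaneously. Their operator contains the inverse of the reduced map, and they reach full regularity through two bootstrap arguments.

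In contrast, we obtain the manifold and all its derivatives in one step, with no inversion. The flow map over a long interval of fast time has the form $(u,\zeta)\mapsto(u+\alpha(u,\zeta),\beta(u,\zeta))$, where both $\alpha$ and $\beta$ have small derivatives. Let $K(u)=(K_1(u),K_2(u))$ be the point of the unknown manifold whose image lies over $u$. Then
\begin{equation}\label{eq:K}
K=\left(\id-\alpha\circ K,\;\beta\circ K\circ K_1\right).
\end{equation}
The right-hand side consists of compositions only, each beginning with a function that has small derivatives. It is therefore a uniform contraction. By the chain rule, it also preserves a set of $C^r$ maps whose derivatives share the modulus of continuity of the data. No differentiability proof, cone condition, weighted function space, nonautonomous linear theory or foliation remains to be supplied.

We are not aware of an earlier proof based on \eqref{eq:K}, but the devices around it are classical. The long-time map, and the passage from its invariant manifold to that of the flow, appear in \cite{Fen71,HPS}. The small parameter is treated as a variable in \cite{Fen79}. Aiming a model trajectory at a late point of the full trajectory is familiar from inertial manifolds (see, e.g., Robinson \cite{Rob}). We use no result from these works. The proof needs only calculus, basic facts on ordinary differential equations, and the theorems of Banach and Arzel\`a--Ascoli.

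\section{Set-up}

\subsection{Form of the mechanical system}

Following \cite{HP}, we consider $M(q,t)\ddot q=F(q,\dot q,t)$ with $q=(x,y)\in\R^s\times\R^f$. Both $M$ and $F$ may depend on a small parameter $\epsilon>0$, and are viewed as functions of $y/\epsilon$ rather than $y$. The matrix $M$ and its diagonal blocks are invertible. For $\{i,j\}=\{1,2\}$, let
\[
M_i=M_{ii}-M_{ij}M_{jj}^{-1}M_{ji},\qquad Q_i=F_i-M_{ij}M_{jj}^{-1}F_j .
\]
With $P_1=M_1^{-1}Q_1$ and $P_2=\epsilon M_2^{-1}Q_2$, the equations of motion become
\begin{equation}\label{eq:mech}
\ddot x=P_1,\qquad \epsilon\ddot y=P_2 .
\end{equation}

\subsection{Slow and fast variables}

Time enters through a phase $\varphi\in\mathcal C$ with constant velocity $\dot\varphi=\omega$. For periodic or quasiperiodic systems, $\mathcal C$ is a torus. For aperiodic systems, $\mathcal C=[a,b]$ and $\varphi=t$. We write
\[
\xi=(x,v,\varphi)=(x,\dot x,\varphi),\qquad z=(\eta,w)=(y/\epsilon,\dot y),\qquad P_i=P_i(\xi,z;\epsilon).
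\]
As usual, a function is $C^r$ up to an endpoint of $t$ or $\epsilon$ if it has a $C^r$ extension slightly beyond that endpoint.

\subsection{Assumptions of the SFD}

\begin{description}
\item[(A1) Smoothness:] $P_1$ and $P_2$ are of class $C^r$ up to $\epsilon=0$, for some finite $r\geq2$.
\item[(A2) Critical manifold:] On a bounded open set $\mathcal D_0\subset\R^{2s}\times\mathcal C$, there is a $C^1$ function $G_0$ such that $Z_0=(G_0,0)$ satisfies $P_2(\xi,Z_0(\xi);0)=0$.
\item[(A3) Stability:] Let $A=-\partial_wP_2$ and $B=-\partial_\eta P_2$, evaluated at $(\xi,Z_0(\xi);0)$. For each $\xi\in\mathcal D_0$, all eigenvalues $\lambda_j(\xi)$ of the system $\eta''+A\eta'+B\eta=0$ have negative real parts.
\end{description}
Assumption (A1) of \cite{HP} is the case $r=2$. We have written (A2) for $P_2$, which is the form used in the proof in \cite{HP}. By (A3), $B$ is invertible, so $G_0$ is $C^r$ by the implicit function theorem. Only the values of $P_i$ near the critical manifold $z=Z_0(\xi)$ will matter.

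\section{Main result: Existence of an exact reduced-order model}

In the following definitions, the $P_i$ and their derivatives are evaluated at $(\xi,Z_0(\xi);0)$, and $\mathcal Lg=\partial_xg\,v+\partial_vg\,P_1+\partial_\varphi g\,\omega$:
\begin{equation}\label{eq:coeff}
\begin{aligned}
H_0&=\mathcal LG_0, &
G_1&=-[\partial_\eta P_2]^{-1}\left(\partial_wP_2\,H_0+\partial_\epsilon P_2\right),\\
R_1&=\partial_\eta P_1\,G_1+\partial_wP_1\,H_0+\partial_\epsilon P_1,\quad &
H_1&=\mathcal LG_1+\partial_vG_0\,R_1 .
\end{aligned}
\end{equation}

\begin{thm}\label{thm}
Assume (A1)--(A3). Let $\mathcal D\subset\mathcal D_0$ be compact, and let $\Lambda>0$ satisfy $\mathrm{Re}\,\lambda_j<-\Lambda$ on $\mathcal D$ for all $j$. Then there are constants $\epsilon_0,d_*,C>0$, a neighborhood $\mathcal U$ of $\mathcal D$, and a $C^r$ function $Z(\xi,\epsilon)$ on $\mathcal U\times[0,\epsilon_0]$, such that for $0<\epsilon\leq\epsilon_0$:
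\begin{description}
\item[(i)] The graph $\mathcal M_\epsilon=\{z=Z(\xi,\epsilon)\}$ satisfies (R1)--(R2). Trajectories of \eqref{eq:mech} starting on it remain on it as long as $\xi\in\mathcal U$. If the $P_i$ are replaced by $C^r$ functions that are $C^1$-close enough to them, the new system has a $C^r$ invariant graph for which (v) holds. That graph tends to $\mathcal M_\epsilon$ in $C^1$ as the perturbation tends to zero in $C^1$.
\item[(ii)] The flow on $\mathcal M_\epsilon$ is the reduced-order model
\begin{equation}\label{eq:red}
\ddot x=P_1(\xi,Z(\xi,\epsilon);\epsilon)=P_1(\xi,Z_0(\xi);0)+\epsilon R_1(\xi)+\mathcal O(\epsilon^2).
\end{equation}
\item[(iii)] If $M_1$ is smooth at $\epsilon=0$, then this model can be written as
\[
M_1(x,G_0(\xi),\varphi;0)\,\ddot x-Q_1(\xi,Z_0(\xi);0)=\mathcal O(\epsilon).
\]
\item[(iv)] Along $\mathcal M_\epsilon$,
\[
y=\epsilon G_0+\epsilon^2G_1+\mathcal O(\epsilon^3),\qquad
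\dot y=\epsilon H_0+\epsilon^2H_1+\mathcal O(\epsilon^3),
\]
where the last remainder is to be replaced by $o(\epsilon^2)$ if $r=2$.
\item[(v)] Consider a trajectory of \eqref{eq:mech} with $\xi(t)\in\mathcal D$ on a finite or infinite interval $I$ starting at $t_0$, and with $|z(t_0)-Z(\xi(t_0),\epsilon)|\leq d_*$. Then there is a solution $\xi_R=(x_R,\dot x_R,\varphi)$ of \eqref{eq:red}, with the same phase $\varphi(t)$, such that for $z_R=Z(\xi_R,\epsilon)$ and all $t\in I$,
\begin{equation}\label{eq:sync}
\frac1\epsilon\left|\begin{pmatrix}x(t)-x_R(t)\\ \dot x(t)-\dot x_R(t)\end{pmatrix}\right|+|z(t)-z_R(t)|
\leq C\left|\begin{pmatrix}x(t_0)-x_R(t_0)\\ \dot x(t_0)-\dot x_R(t_0)\\ z(t_0)-z_R(t_0)\end{pmatrix}\right|e^{-\frac\Lambda\epsilon(t-t_0)}.
\end{equation}
\end{description}
\end{thm}

\begin{proof}
See the Appendix in Section \ref{app:main}.
\end{proof}

\begin{rem}
Since $z_R=(G_0+\mathcal O(\epsilon),\,\epsilon H_0+\mathcal O(\epsilon^2))$, inequality \eqref{eq:sync} contains the synchronization estimate of \cite{HP}, with an extra factor of $\epsilon$ gained for the soft variables. As $Z$ is a function of the phase, the manifold is periodic or quasiperiodic in time whenever the system is. The restrictions to compact subsets of $\mathcal D_0$, and to times at which the trajectory stays over them, are made in the proof in \cite{HP} as well. If (A2)--(A3) hold on a neighborhood of $\overline{\mathcal D_0}$, one may take $\mathcal D=\overline{\mathcal D_0}$.
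\end{rem}

\begin{rem}
Statement (iv) departs from \cite{HP} in two places. The formula for $H_1$ in \cite{HP} lacks the term $\partial_vG_0\,R_1$, and the remainder in $\dot y$ is given there as $\mathcal O(\epsilon^3)$ even for $r=2$. The next two examples show that both changes are forced. In each, $s=f=1$ and $A=B=1$, and the equation for $y$ is linear. Other choices of the slow manifold therefore differ from the one shown by exponentially small terms at the points considered.
\end{rem}

\begin{example}
[\emph{The missing term in $H_1$}] For the system
\[
\ddot x=\epsilon,\qquad \epsilon\ddot y+\dot y+y/\epsilon=\dot x,
\]
we have $G_0=v$, $H_0=G_1=0$ and $R_1=1$. The graph $y=\epsilon\dot x-\epsilon^3$, $\dot y=\epsilon^2$ is invariant. Hence $H_1=1$, in agreement with \eqref{eq:coeff}, whereas $\mathcal LG_1=0$.
\end{example}

\begin{example}
[\emph{The remainder for twice differentiable forcing}] Let $\psi=t(t^2+\epsilon^2)^{3/4}$ for $t\in[-1,1]$, and consider
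\[
\ddot x=0,\qquad \epsilon\ddot y+\dot y+y/\epsilon=\psi+\epsilon\,\partial_t\psi+\epsilon^2\partial_t^2\psi .
\]
The forcing is homogeneous of degree $5/2$ in $(t,\epsilon)$ and smooth away from the origin, so it is $C^2$. The solution $y=\epsilon\psi$ has $\dot y(0)=\epsilon^{5/2}$, which is not of the form $\epsilon H_0+\epsilon^2H_1+\mathcal O(\epsilon^3)$.
\end{example}

\section{An invariant graph for maps close to a projection}

The only fixed point argument in the proof concerns maps that nearly collapse a tube onto its axis. Let $\mathcal N=\{(u,\zeta)\in\R^m\times\R^{2f}:|\zeta|\leq\varrho\}$. We use the norm $|(u,\zeta)|=\max(|u|,|\zeta|)$ and the induced operator norms. A function is called periodic if it has a fixed period in each component of $u$.

\begin{prop}\label{prop}
There is a constant $\delta_r\in(0,1/8]$, depending only on $r$, with the following property. Suppose that
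\begin{equation}\label{eq:Phi}
\Phi(u,\zeta)=\left(u+\alpha(u,\zeta),\,\beta(u,\zeta)\right)
\end{equation}
maps $\mathcal N$ into itself, and that $\Psi=(\alpha,\beta)$ is periodic and $C^r$ with $|D\Psi|\leq\delta$, where $0<\delta\leq\delta_r$. Then there is a periodic $C^r$ function $h$, with $|h|\leq\varrho$ and $|Dh|\leq1$, such that:
\begin{description}
\item[(i)] $\Phi$ maps the graph $\mathcal M=\{\zeta=h(u)\}$ onto itself.
\item[(ii)] The distance $d(u,\zeta)=|\zeta-h(u)|$ satisfies $d\circ\Phi\leq2\delta\,d$ on $\mathcal N$. In particular, every set $S\subset\mathcal N$ with $\Phi(S)=S$ lies in $\mathcal M$.
\item[(iii)] The function $h$ depends continuously on $\Psi$ in the $C^1$ norm.
\end{description}
\end{prop}

\begin{proof}
See the Appendix in Section \ref{app:prop}.
\end{proof}

\section{Conclusions}

We have derived the SFD theorem from one application of the contraction principle. Taking the preimage map as the unknown removes the inversion from the graph transform. Building the modulus of continuity of the data into the function space removes the separate proof of smoothness. The slow manifold is then jointly smooth in the slow variables and in $\epsilon$, so the formulas of the reduced model are Taylor coefficients.

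The argument is short because it uses the two features of the SFD setting: all fast directions attract, and the time-scale gap is arbitrarily large. It does not address general normally hyperbolic manifolds or the smoothness of stable fibers, neither of which the theorem involves.

\section{Appendix: Proof of the main result}\label{app:main}

Throughout, $C$ denotes constants independent of $\epsilon$, of time and of the trajectory.

\subsection{First-order periodic form}

In the fast time $\tau=t/\epsilon$, system \eqref{eq:mech} reads
\begin{equation}\label{eq:sf}
\xi'=\epsilon X(\xi,z;\epsilon),\qquad z'=Y(\xi,z;\epsilon),\qquad X=(v,P_1,\omega),\quad Y=(w,P_2).
\end{equation}
We have $Y(\xi,Z_0(\xi);0)=0$, and the matrix $J(\xi)=\partial_zY(\xi,Z_0(\xi);0)$ has the eigenvalues $\lambda_j(\xi)$. In the aperiodic case, the implicit function theorem continues $Z_0$ slightly past the endpoints of $[a,b]$ near $\mathcal D$.

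Choose a smooth function $\chi(\xi)\in[0,1]$ that equals $1$ on an open neighborhood $\mathcal U$ of $\mathcal D$, and has compact support in the open set where $Z_0$ is defined and $\mathrm{Re}\,\lambda_j<-\Lambda$. Alter $Z_0$ outside the support of $\chi$ so that it is $C^r$ with compact support, and replace
\[
X\ \text{ by }\ (\chi v,\chi P_1,\omega),\qquad Y\ \text{ by }\ \chi Y-2\Lambda(1-\chi)(z-Z_0).
\]
Nothing changes over $\mathcal U$, and $Y(\xi,Z_0(\xi);0)=0$ now holds for all $\xi$. The eigenvalues of $J$ become $\chi\lambda_j-2\Lambda(1-\chi)$, so their real parts are below $-\Lambda$ everywhere.

The new $X$, $Y$ and $Z_0$ do not depend on $\xi$ outside a compact set. We continue them periodically from a large box and lift the angles to the real line. They are then periodic in every component of $\xi$, so all estimates below are uniform in $\xi$ by compactness.

\subsection{The time-$T$ map}

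To include $\epsilon$ among the periodic variables, we set
\[
\epsilon=\mu\sin\sigma,\qquad\sigma'=0,\qquad u=(\xi,\sigma),\qquad\zeta=z-Z_0(\xi),
\]
with a constant $\mu$. Let $\phi^\tau$ be the flow of \eqref{eq:sf} in the coordinates $(u,\zeta)$. It is the flow of a $C^r$ vector field, conjugated by a $C^r$ change of variables, and hence is $C^r$ in $(\tau,u,\zeta,\mu)$. We write $\Phi=\phi^T$ in the form \eqref{eq:Phi} and choose $T$, $\varrho$ and $\mu$, in this order.

The matrices $J(\xi)$ form a compact set, with spectra in $\mathrm{Re}\,\lambda<-\Lambda$. Cauchy's formula along one contour in that half-plane shows that $e^{\Lambda T}|e^{TJ(\xi)}|\to0$ uniformly as $T\to\infty$. Fix $T>0$ so that
\[
|e^{TJ(\xi)}|<\delta:=\delta_re^{-\Lambda T}\qquad\text{for all }\xi .
\]
For $\mu=0$, the variable $u$ is constant and $\zeta=0$ consists of equilibria. At these points $\Psi=0$, and the only nonzero block of $D\Psi$ is $\partial_\zeta\beta=e^{TJ}$. By continuity, for small $\varrho,\mu>0$ the flow from $\mathcal N$ exists up to time $T$, and $|D\Psi|<\delta$ on $\mathcal N$. Decreasing $\mu$, we also obtain $|\beta(u,0)|<\varrho/4$. Therefore
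\begin{equation}\label{eq:small}
|D\Psi|<\delta,\qquad|\beta|<\varrho/2\qquad\text{on }\mathcal N .
\end{equation}

\subsection{Existence and attraction of the slow manifold}

By \eqref{eq:small}, Proposition \ref{prop} gives a graph $\mathcal M=\Phi(\mathcal M)$, which lies in $\{|\zeta|<\varrho/2\}$. For all small $|\tau|$, the set $S=\phi^\tau(\mathcal M)$ thus lies in $\mathcal N$. Since $\Phi$ commutes with the flow, $\Phi(S)=S$, and so $S\subset\mathcal M$. By iteration, $\mathcal M$ is invariant under the flow. Consequently,
\[
Z(\xi,\epsilon)=Z_0(\xi)+h\left(\xi,\arcsin(\epsilon/\mu)\right),\qquad|\epsilon|\leq\mu/2,
\]
is a $C^r$ function whose graph is invariant for \eqref{eq:sf}, and $d=|z-Z(\xi,\epsilon)|$. The set $\{\sigma=0,\ \zeta=0\}$ consists of fixed points of $\Phi$, so it lies in $\mathcal M$. This gives $Z(\xi,0)=Z_0(\xi)$.

For $p=(u,\zeta)\in\mathcal N$, compare the trajectory of $p$ with that of $(u,h(u))$, which stays on $\mathcal M$. As $\phi^\tau$ and $h$ are Lipschitz, $d(\phi^\tau p)\leq Cd(p)$ for $0\leq\tau\leq T$. Each full step of length $T$ multiplies $d$ by at most $2\delta\leq e^{-\Lambda T}$. Hence
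\begin{equation}\label{eq:attr}
d(\phi^\tau p)\leq Ce^{-\Lambda\tau}d(p),\qquad\tau\geq0 .
\end{equation}

\subsection{The reduced flow and its expansion}

Write $Z=(G,W)$. Over $\mathcal U$, the flow on the graph is $\ddot x=R(\xi,\epsilon):=P_1(\xi,Z;\epsilon)$. With $\mathcal L_\epsilon g=\partial_xg\,v+\partial_vg\,R+\partial_\varphi g\,\omega$ and $H=\mathcal L_\epsilon G$, invariance of the graph means
\begin{equation}\label{eq:inv}
W=\epsilon H,\qquad\epsilon\,\mathcal L_\epsilon W=P_2(\xi,G,W;\epsilon).
\end{equation}
Here $G$, $W$ and $R$ are $C^r$ in $(\xi,\epsilon)$, and $H$ is $C^{r-1}$.

At $\epsilon=0$, we have $G=G_0$, $W=0$ and $\partial_\epsilon W=H=H_0$. Differentiating the second equation of \eqref{eq:inv} there gives
\[
0=\partial_\eta P_2\,\partial_\epsilon G+\partial_wP_2\,H_0+\partial_\epsilon P_2,
\]
that is, $\partial_\epsilon G=G_1$. The chain rule then gives $\partial_\epsilon R=R_1$ and $\partial_\epsilon H=\mathcal LG_1+\partial_vG_0\,R_1=H_1$. Since $y=\epsilon G$ and $\dot y=\epsilon H$, Taylor's formula for $R$, $G$ and $H$ proves (ii) and (iv). Multiplying \eqref{eq:red} by $M_1(x,G_0,\varphi;0)$ and using $Q_1=M_1P_1$ proves (iii).

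\subsection{Synchronization with a model trajectory}

The reduced vector field $V(\xi)=X(\xi,Z(\xi,\epsilon);\epsilon)$ has a global Lipschitz constant $\ell$ independent of $\epsilon$. Take $\epsilon_0\leq\mu/2$ with $\epsilon_0\ell\leq\Lambda/2$, and let $d_*=\varrho/2$.

A trajectory as in (v) starts in $\mathcal N$, at a distance $d_0\leq d_*$ from the graph. We continue it to all $t\geq t_0$ as a solution of the modified system. By \eqref{eq:attr},
\[
|\dot\xi-V(\xi)|\leq C|z-Z(\xi,\epsilon)|\leq Cd_0\,e^{-\Lambda(t-t_0)/\epsilon}.
\]
For $t_1>t_0$, let $\xi_R$ solve $\dot\xi_R=V(\xi_R)$ with $\xi_R(t_1)=\xi(t_1)$. The two phases coincide, because both obey $\dot\varphi=\omega$. Gronwall's inequality, applied backward from $t_1$, gives for $t_0\leq t\leq t_1$
\begin{equation}\label{eq:gron}
|\xi(t)-\xi_R(t)|\leq Cd_0\int_t^{t_1}e^{\ell(t'-t)}e^{-\Lambda(t'-t_0)/\epsilon}\,dt'
\leq\frac{2C\epsilon}{\Lambda}\,d_0\,e^{-\Lambda(t-t_0)/\epsilon}.
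\end{equation}
This bound does not involve $t_1$. Let $t_1\to\infty$ along a sequence for which $\xi_R(t_0)$ converges. The limiting solution, again denoted $\xi_R$, obeys the bound for all $t\geq t_0$. After decreasing $\epsilon_0$, it stays in $\mathcal U$ for $t\in I$, and so solves \eqref{eq:red} there.

As $Z$ is Lipschitz, we have
\[
|z-z_R|\leq|z-Z(\xi,\epsilon)|+C|\xi-\xi_R|,\qquad
d_0\leq|z(t_0)-z_R(t_0)|+C|\xi(t_0)-\xi_R(t_0)| .
\]
Together with \eqref{eq:attr} and \eqref{eq:gron}, these inequalities prove (v). Model trajectories approach or separate from each other at rates of at most $\ell<\Lambda/\epsilon$, so (R2) holds as well.

\subsection{Persistence}

Keep $\chi$, $Z_0$, $T$, $\varrho$ and $\mu$ fixed, and perturb the $P_i$. The map $\Psi$ depends continuously on them in the $C^1$ norm, so the strict inequalities \eqref{eq:small} survive a small perturbation. Our proofs of invariance, attraction and synchronization used only these inequalities and $C^1$ bounds on the data. They therefore apply to the perturbed system, and Proposition \ref{prop}(iii) gives the $C^1$ convergence of its graph. This completes the proof of (i), and of Theorem \ref{thm}.

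\section{Appendix: Proof of Proposition \ref{prop}}\label{app:prop}

\subsection{A chain rule estimate}

Multiplying the norm by a constant $\nu$ divides $|D^j\Psi|$ by $\nu^{j-1}$, and affects neither the hypotheses nor the conclusions. We may thus assume that $|D^j\Psi|\leq\delta$ for $1\leq j\leq r$. Let
\[
\kappa(\theta)=\frac1\delta\,\max_{1\leq j\leq r}\ \sup_{|p-p'|\leq\theta}|D^j\Psi(p)-D^j\Psi(p')| .
\]
This function is nondecreasing. It tends to zero with $\theta$ by uniform continuity, and $\kappa(2\theta)\leq2\kappa(\theta)$ because $\mathcal N$ is convex. For a $C^r$ map $g$ on $\R^m$ or $\mathcal N$, let $[g]$ be the least $L\in[0,\infty]$ such that
\[
|D^jg(p)|\leq L,\qquad|D^jg(p)-D^jg(p')|\leq L\,\kappa(|p-p'|)
\]
for all $p,p'$ and $1\leq j\leq r$. Then $[\Psi]\leq\delta$ and $[\id]=1$. There is a constant $c\geq1$, depending only on $r$, such that
\begin{equation}\label{eq:chain}
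[g\circ K]\leq c\,[g]\qquad\text{whenever }[K]\leq2 .
\end{equation}
Indeed, $D^j(g\circ K)$ is a sum of terms $(D^ig\circ K)(D^{j_1}K,\ldots,D^{j_i}K)$, whose number depends only on $j$, and in which all orders lie between $1$ and $r$. The first factor is bounded by $[g]$ and has modulus of continuity $[g]\kappa(2\theta)\leq2[g]\kappa(\theta)$. The other factors are bounded by $2$ and have modulus $2\kappa(\theta)$. Varying one factor at a time gives \eqref{eq:chain}. We set $\delta_r=1/(8c^2)$.

\subsection{The fixed point}

Let $\mathcal X$ be the set of $C^r$ maps $K=(K_1,K_2):\R^m\to\mathcal N$ with $K_1-\id$ and $K_2$ periodic, and with $[K]\leq2$. It contains $(\id,0)$. It is also complete in the uniform distance $\|K-\tilde K\|$. Indeed, along a Cauchy sequence the derivatives of orders $1,\ldots,r$ are periodic, bounded and equicontinuous. By the Arzel\`a--Ascoli theorem they converge uniformly along a subsequence, so the limit is $C^r$ and obeys the same bounds.

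Let $\Theta K$ denote the right-hand side of \eqref{eq:K}. It takes values in $\mathcal N$ and has the required periodicity. By \eqref{eq:chain},
\[
[\Theta K]\leq\max\left(1+c\delta,\;c^2\delta\right)\leq2,
\]
so $\Theta$ maps $\mathcal X$ into itself. Since $|DK|\leq2$, we have $\|K\circ K_1-\tilde K\circ\tilde K_1\|\leq3\|K-\tilde K\|$, and hence
\begin{equation}\label{eq:contr}
\|\Theta K-\Theta\tilde K\|\leq3\delta\,\|K-\tilde K\| .
\end{equation}
By Banach's theorem, \eqref{eq:K} has a solution $K\in\mathcal X$. The function $h=\beta\circ K$ is periodic and $C^r$, with $|h|\leq\varrho$ and $|Dh|\leq2\delta\leq1$. Equation \eqref{eq:K} now says that
\begin{equation}\label{eq:pre}
K=(K_1,\,h\circ K_1),\qquad\Phi\circ K=(\id,\,h).
\end{equation}
Thus every point of $\mathcal M$ is the image of a point of $\mathcal M$.

\subsection{Attraction}

Let $p=(u,\zeta)\in\mathcal N$, let $\bar u$ be the first component of $\Phi(p)$, and set $p_*=K(\bar u)$. By \eqref{eq:pre}, $p_*=(u_*,h(u_*))$ for some $u_*$, and $\Phi(p_*)=(\bar u,h(\bar u))$. Comparing the two components of $\Phi(p)$ and $\Phi(p_*)$ gives
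\[
|u-u_*|=|\alpha(p)-\alpha(p_*)|\leq\delta|p-p_*|,\qquad
d(\Phi(p))=|\beta(p)-\beta(p_*)|\leq\delta|p-p_*| .
\]
As $|Dh|\leq1$, we have $|p-p_*|\leq d(p)+|u-u_*|\leq d(p)+\delta|p-p_*|$. Hence $|p-p_*|\leq2d(p)$, and $d(\Phi(p))\leq2\delta\,d(p)$.

The case $d(p)=0$ shows that $\Phi(\mathcal M)\subset\mathcal M$, which completes (i). If $\Phi(S)=S\subset\mathcal N$, then the finite number $\sup_Sd$ is at most $2\delta\sup_Sd$, and so vanishes. This proves (ii).

\subsection{Continuous dependence}

Let $\tilde\Psi$ satisfy the same hypotheses, with fixed point $\tilde K$, and let $\tilde\Psi\to\Psi$ in $C^1$. The estimate \eqref{eq:contr} used only bounds on first derivatives, so
\[
\|\tilde K-K\|\leq3\delta\|\tilde K-K\|+\|\tilde\Psi-\Psi\|,
\]
and $\tilde K\to K$ uniformly. Differentiation of \eqref{eq:K} gives
\[
DK=\left(I-D\alpha(K)\,DK,\;\;D\beta(K\circ K_1)\,DK(K_1)\,DK_1\right).
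\]
Subtract this from the same identity for $\tilde K$. Using $|DK|,|D\tilde K|\leq2$ and the uniform continuity of $D\Psi$ and $DK$, we obtain
\[
\|D\tilde K-DK\|\leq4\delta\,\|D\tilde K-DK\|+o(1).
\]
Since $4\delta\leq1/2$, it follows that $\tilde K\to K$ in $C^1$, and hence $\tilde\beta\circ\tilde K\to h$ in $C^1$. This proves (iii).

\end{document}
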